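\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dmin}{\partial_{\min}}
\newcommand{\Ch}{\mathsf C}

\begin{document}
\title[Central random walks on Coxeter groups]{Central random walks, almost straight rays and the minimal boundary of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a law of large numbers for the extremal central random walks on the weak order of any finitely generated Coxeter group. Their drifts are exactly the rays along which all distance functions are almost convex. For graph products of finite and affine groups, the drift parametrizes the minimal boundary. This extends a theorem of Lecouvey and Tarrago on $k$-bounded partitions. The parametrization fails in general: for one Coxeter group of rank $16$, every metrizable Choquet simplex occurs as a face of central measures with a common drift.
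\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, length function $\ell$ and word metric $d$. Its weak order is the graded graph with an arrow $w\to ws$ whenever $s\in S$ and $\ell(ws)>\ell(w)$. Paths from the identity $e$ are reduced words, and we call the infinite ones \emph{rays}. A function $h\geq0$ is harmonic if $h(w)=\sum_{w\to w'}h(w')$. When $h(e)=1$, it defines a \emph{central} random walk $(X_n)$, with law $\PP_h$, which follows each path from $e$ to $w$ with probability $h(w)$. These functions form a simplex $\mathcal H(W)$, whose set of extreme points is the minimal boundary $\dmin W$. It lies in the Martin boundary $\partial_MW$, which consists of the limit laws of uniformly random reduced words of longer and longer elements.

The Grassmannian elements of type $A_k^{(1)}$ form the poset $\mathcal B_k$ of $k$-bounded partitions. Using $k$-Schur functions, Lecouvey and Tarrago \cite{LT} proved that its minimal boundary is a simplex and that its extremal walks satisfy a law of large numbers. They asked about other types and about walks that may leave the Weyl chamber. The algebraic side of their theorem is known in all Lie types by work of Lam and Rietsch \cite{LR}. Guilhot, Lecouvey and Tarrago \cite{GLT} extended the underlying multiplicative structure to suitably weighted graphs in all untwisted affine types. These works rely on the homology ring of the affine Grassmannian. For a general Coxeter group, Lam and Thomas \cite{LTh} described the inversion sets of rays, but not the measures on them. Central measures on the linear extensions of a fixed poset were studied in \cite{BL}.

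In this paper we treat all Coxeter groups. A drift can no longer be a vector, so we use a metric notion of straight line, adapted from Descombes and Lang \cite{DL}. For a path $\gamma$, let $\eta_n(\gamma)$ be the least $\eta\geq1$ such that, for every $z\in W$, the function $m\mapsto d(z,\gamma_m)$ on $\{0,\dots,n\}$ is within $\eta$ of a convex function. A ray is \emph{almost straight} if $\eta_n(\gamma)=O(n^{1-a})$ for some $a>0$. Two rays are \emph{equivalent} if $d(\gamma_n,\gamma'_n)=o(n)$. Let $\mathcal D(W)$ be the set of classes of almost straight rays. A walk has \emph{drift} $[\gamma]\in\mathcal D(W)$ if it is almost surely equivalent to $\gamma$.

\begin{theorem}\label{main}
Let $W$ be an infinite Coxeter group of finite rank.
\begin{enumerate}
\item There is $\beta>0$ such that, for each $h\in\partial_MW$, and in particular for each extremal $h$, there is an almost straight ray $\gamma$ with
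\[d(X_n,\gamma_n)=O(n^{1-\beta})\qquad\PP_h\text{-almost surely.}\]
\item Every point of $\mathcal D(W)$ is the drift of an extremal walk. The set $\mathcal D(W)$ is naturally a compact metrizable space, and the drift map $\partial_MW\to\mathcal D(W)$ is continuous.
\item If $W$ is a graph product of finite and affine Coxeter groups, then $\partial_MW=\dmin W$ and the drift map is a homeomorphism.
\item There is a Coxeter group $W_*$ of rank $16$, with labels in $\{2,3,\infty\}$, such that every metrizable Choquet simplex is affinely homeomorphic to a closed face of $\mathcal H(W_*)$ whose elements all have the same drift.
\end{enumerate}
\end{theorem}

Thus the law of large numbers of \cite{LT} holds with no hypothesis on $W$. One would like the same to be true of the description of the boundary, but Assertion 4 rules this out.

\begin{corollary}\label{cor}
The minimal boundary of $W_*$ contains a closed copy of every Polish space. The Martin boundary of $W_*$ contains a Poulsen simplex, and is therefore not minimal.
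\end{corollary}

Section 2 contains background and two general lemmas. Section 3 treats affine groups by classical methods and gives an estimate that is uniform in the direction. In Section 4 we show that a random reduced word is almost straight, and deduce Assertions 1 and 2. Sections 5 and 6 prove Assertions 3 and 4. In Section 7 we prove the corollary and recover the boundary of $\mathcal B_k$.

\section{Harmonic functions on the weak order}

We refer to \cite{BB} for standard facts on Coxeter groups. Unless stated otherwise, paths start at $e$. In Sections 2 to 4, constants $C,c>0$ depend only on $W$ and may change from line to line.

\subsection{Central measures}
Let $\dim w$ be the number of reduced words of $w$, and let $X^w$ be a uniform path from $e$ to $w$. Let $K(u,w)$ be the number of paths from $u$ to $w$, divided by $\dim w$. Then $\partial_MW$ is the compact set of pointwise limits of $K(\cdot,w_j)$ with $\ell(w_j)\to\infty$. Every $h\in\mathcal H(W)$ is a unique mixture of extremal functions. If $h$ is extremal, its tail $\sigma$-field is trivial and $K(\cdot,X_n)\to h$ almost surely (see \cite{Ke}).

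If $\Omega$ is a lower set of the weak order, its harmonic functions are the elements of $\mathcal H(W)$ vanishing outside $\Omega$. They form a closed face $\mathcal H(\Omega)$.

\subsection{Walls and almost straight paths}
We identify reflections with walls. Write $\Inv(w)$ for the set of walls separating $e$ from $w$, so that $d(u,w)=|\Inv(u)\triangle\Inv(w)|$. Two distinct walls \emph{cross} if their product has finite order, or equivalently if they cut $W$ into four nonempty parts. Otherwise they are \emph{parallel}. Write $H\prec H'$ if $H\ne H'$ and every inversion set containing $H'$ contains $H$. A \emph{chain} of walls is a chain for $\prec$.

Two parallel walls in one inversion set are comparable. By \cite{NR}, families of pairwise crossing walls have at most $D=D(W)$ elements. By Dilworth's theorem, each $\Inv(w)$ is therefore a disjoint union of $D$ chains.

The next lemma is a quantitative version of an argument from \cite[Section 4]{DL}.

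\begin{lemma}\label{convex}
There is $\kappa\in(0,1]$ such that any two paths $a,b$ of length $n$ satisfy, with $\eta=\eta_n(a)+\eta_n(b)$,
\[d(a_m,b_m)\leq\frac mn\,d(a_n,b_n)+Cn(\eta/n)^\kappa\qquad(0\le m\le n).\]
\end{lemma}

\begin{proof}
Split $\Inv(a_n)\cup\Inv(b_n)$ into $2D$ chains. Counting the walls crossed in each chain embeds the union of the two paths isometrically in $(\mathbb Z^{2D},\ell^1)$. Set $\psi(i,j)=d(a_i,b_j)$ and $\phi(i)=\psi(i,i)$. Suppose that $\phi(m)-\frac mn\phi(n)\geq\delta n>0$. Since $\delta\leq2$, we may divide $\delta$ by a constant and assume it is small.

Let $t$ maximize $\phi(t)-\frac tn\phi(n)-\delta t(n-t)/n$. The maximum is at least $3\delta n/4$, so $\min(t,n-t)\geq\delta n/8$. For every integer $0\le l\leq\delta n/8$, maximality gives
\[\phi(t-l)+\phi(t+l)-2\phi(t)\leq-2\delta l^2/n.\]
For real $x,p,q$ with $|p|,|q|\le l$, the quantity $|x|+|x+p+q|-|x+p|-|x+q|$ is at most $2|x|$, and vanishes if $|x|\geq2l$. Put $u=a_t-b_t$ and $E_l=\sum_{|u_i|<2l}|u_i|$. Summing over coordinates,
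\[\phi(t)+\psi(t-l,t+l)\leq\psi(t-l,t)+\psi(t,t+l)+2E_l.\]
By the definition of $\eta$,
\begin{align*}
2\psi(t-l,t)&\leq\phi(t-l)+\psi(t-l,t+l)+4\eta,\\
2\psi(t,t+l)&\leq\phi(t+l)+\psi(t-l,t+l)+4\eta.
\end{align*}
These four inequalities give $\delta l^2/n\leq4\eta+2E_l$. Hence, if $\delta l^2/n\geq8\eta$, some $|u_i|$ lies in $[\delta l^2/(8Dn),2l)$.

Take $l_j=\lfloor n\delta^{4^j}\rfloor$ for $1\leq j\leq2D+1$. If all $l_j$ satisfied the last condition, we would get $2D+1$ disjoint intervals, each containing some $|u_i|$. This is impossible. So $\delta l_j^2/n<8\eta$ for some $j$, and $\delta\leq C(\eta/n)^\kappa$.
\end{proof}

Applying the lemma at the lengths $n_j=\min(2^jm,n)$ gives
\begin{equation}\label{iter}
\frac{d(a_m,b_m)}m\leq\frac{d(a_n,b_n)}n+C\sum_{j\geq1,\ 2^{j-1}m<n}\Big(\frac{\eta_{n_j}(a)+\eta_{n_j}(b)}{n_j}\Big)^\kappa.
\end{equation}
In particular, two almost straight rays are equivalent as soon as $\liminf d(a_n,b_n)/n=0$.

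\subsection{Linear extensions}
The use of the FKG inequality for linear extensions goes back to Shepp \cite{Sh}.

\begin{lemma}\label{poset}
Let $P$ be a poset with $n$ elements and $J$ an ideal of $P$. Let $I_m$ be the set of the first $m$ elements of a uniform linear extension of $P$.
\begin{enumerate}
\item The function $m\mapsto\E|I_m\cap J|$ is concave.
\item For every $A\subset P$, the variance of $|I_m\cap A|$ is at most $n$.
\item Fix $m$, and let $n\to\infty$ with $|P\setminus J|=o(n)$. The total variation distance between the first $m$ terms of uniform linear extensions of $P$ and of $J$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1: If the $m$-th element is outside $J$ and the next is in $J$, they can be exchanged. So the probability that the $m$-th element lies in $J$ is nonincreasing.

2: Let $(t_x)$ be uniform among the order preserving maps $P\to[0,1]$. Sorting it gives a uniform linear extension, and the ideal $Y_\theta=\{x:t_x\leq\theta\}$ has binomial size with parameters $(n,\theta)$. These maps form a sublattice of $[0,1]^P$. By the FKG inequality for densities \cite{KR}, decreasing functions of $t$ are thus nonnegatively correlated. This applies to $|Y_\theta\cap A|$ and $|Y_\theta\setminus A|$, so
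$\operatorname{Var}|Y_\theta\cap A|\leq\operatorname{Var}|Y_\theta|\leq n/4$.
Take $\theta=m/n$ and use $|Y_\theta\triangle I_m|=\big||Y_\theta|-m\big|$.

3: Let $t'$ and $Y'_\theta$ be the same objects for $J$. The law of $t|_J$ has a decreasing density with respect to that of $t'$. By FKG and Strassen's theorem, there is a coupling with $t|_J\leq t'$. Then $Y'_\theta\subset Y_\theta$, and the difference has expected size $\theta|P\setminus J|$. Choose $\theta$ with $\theta|P\setminus J|\to0$ and $\theta n\to\infty$. With probability tending to $1$, the two ideals agree and have at least $m$ elements. In both models, given this ideal, its elements appear in the order of a uniform linear extension.
\end{proof}

\section{Central walks on alcoves}

In this section $W$ is irreducible affine, with finite root system $R$ and walls $\{\langle\alpha,\cdot\rangle=j\}$, where $\alpha\in R$ and $j\in\mathbb Z$. We identify each element with the center of its alcove. For the norm $\|v\|=\frac12\sum_{\alpha\in R}|\langle\alpha,v\rangle|$, we have $d(u,w)=\|u-w\|+O(1)$.

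\subsection{Strips and velocities}
The finite graphs below are essentially those of \cite{LT,GLT}. The argument is the classical one of Choquet--Deny and Ney--Spitzer (see \cite{NS}).

Fix any closed Weyl chamber $\Ch$, with simple roots $\alpha_1,\dots,\alpha_k$ and dual basis $\Lambda_1,\dots,\Lambda_k$. Orient each wall by its $\Ch$-positive root. Write $A\leq_\Ch B$ if $\lfloor\langle\alpha,A\rangle\rfloor\leq\lfloor\langle\alpha,B\rangle\rfloor$ for all $\Ch$-positive roots $\alpha$. In that case, the directed galleries from $A$ to $B$ are exactly the minimal ones. The set $\Omega_\Ch=\{B\geq_\Ch e\}$ contains all the alcoves of $\Ch$. It is a lower set of the weak order, and on it the two orientations agree.

For nonempty $J\subset\{1,\dots,k\}$, put $L_J=\bigoplus_{i\in J}\mathbb Z\Lambda_i$. The walls parallel to $L_J$ are called \emph{side walls}, and they cut the space into \emph{strips}. The group generated by the side reflections permutes the strips transitively, commutes with $L_J$, and preserves the orientation of the other walls. The quotient of a strip by $L_J$ is a finite graph. It is strongly connected, since $A\leq_\Ch B+N\sum_{i\in J}\Lambda_i$ for $A,B$ in the strip and $N$ large.

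For $r\in\mathbb R_{>0}^J$, put $r^v=\prod_{i\in J}r_i^{\langle\alpha_i,v\rangle}$. Consider the functions on a strip with $f(B+\lambda)=r^\lambda f(B)$ for $\lambda\in L_J$. Summation over successors in the strip acts on them by an irreducible nonnegative matrix $\Phi_r$. Its spectral radius $\rho(r)$ is the same for all strips.

If $\rho(r)=1$, take the Perron--Frobenius vector on the strip of $e$, normalize it at $e$, restrict it to $\Omega_\Ch$ and extend it by zero. This gives $h_r\in\mathcal H(W)$. Its walk projects to an irreducible finite Markov chain. By the ergodic theorem and the formula for the derivative of a simple eigenvalue,
\[X_n/n\longrightarrow v(r)=\sum_{i\in J}r_i\,\partial_i\rho(r)\,\Lambda_i\quad\text{almost surely.}\]
This \emph{velocity} has norm $1$. Its coordinates indexed by $J$ are positive, because every arrow of the quotient has positive frequency.

\begin{proposition}\label{affine}
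The extremal harmonic functions are the $h_r$, and the velocity is a bijection from $\dmin W$ onto the unit sphere.
\end{proposition}

\begin{proof}
Let $h$ be extremal. Every ray visits some chamber $\Ch$ infinitely often, and then lies in $\Omega_\Ch$. By tail triviality, $h$ is supported on one set $\Omega_\Ch$. There, $B\mapsto h(B+\Lambda_i)$ is harmonic and at most $h$, so it equals $r_ih$ for some $r_i\in[0,1]$. Put $J=\{i:r_i>0\}$.

If $B\in\Omega_\Ch$ and $\langle\alpha_i,B\rangle$ is large, then $B\geq_\Ch e+\Lambda_i$. For $i\notin J$ this forces $h(B)=0$. Hence $J\neq\emptyset$, and the support meets finitely many strips. On each of them, $h$ extends from $\Omega_\Ch$ to a positive equivariant function $f$ with $\Phi_rf\leq f$. By Perron--Frobenius, $\rho(r)=1$ if and only if $\Phi_rf=f$, that is, if and only if the walk cannot leave this strip. Side walls are crossed at most once, so some strip cannot be left. Thus $\rho(r)=1$, no strip can be left, and $h=h_r$.

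Suppose that $h_r$ and $h_{r'}$ have the same velocity $\xi$. The strip of $e$, its orientation and $L_J$ are determined by $\xi$. Under both laws, $\frac1n\log(h_r/h_{r'})(X_n)$ tends to $\log(r^\xi/r'^\xi)$. So the two relative entropy rates between the finite chains are opposite. Both must vanish, and $h_r=h_{r'}$. Each $h_r$ is then extremal, since its extremal components share its velocity.

Finally, let $\xi=\sum_{i\in J}\xi_i\Lambda_i$ have norm $1$, with all $\xi_i>0$. Multiplying each $r_i$ by $t^{\|\Lambda_i\|}$ multiplies $\rho$ by $t$, so $\{\rho=1\}$ is a nonempty smooth hypersurface. It is closed in $(0,1]^J$, and therefore $r^\xi$ attains a maximum on it. At that point, Lagrange's condition gives $v(r)=\xi$.
\end{proof}

\subsection{A uniform estimate}

\begin{proposition}\label{line}
There is $\varepsilon>0$ such that, if $n=\ell(w)$ is large, then
$\max_m\|X^w_m-\frac mnw\|\leq n^{1-\varepsilon}$ with probability at least $1-e^{-\sqrt n}$.
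\end{proposition}

\begin{proof}
For small $\delta$, consider the $r$ with $\rho(r)=1$ whose velocity $\xi$ satisfies $\xi_i\geq\delta/2$ for all $i\in J$. The maximum property above gives $r_i^{\xi_i}\geq r^\xi\geq c$. Thus the infimum of the $r_i$ is a positive function of $\delta$. It is semialgebraic, hence at least a power of $\delta$.

For a suitable fixed $\lambda\in L_J$, each arrow $B\to B'$ of the strip satisfies $B'\leq_\Ch B+\lambda$. So all transition probabilities are at least $r^\lambda$, and the mean hitting times of the finite chain are bounded by a power of $1/\delta$. Solving the Poisson equation, we write $X_m-m\xi$ as a martingale with increments at most $\delta^{-b}$, plus an error at most $\delta^{-b}$. Here $b\geq1$ is a constant. By Azuma's inequality,
\begin{equation}\label{azuma}
\PP_{h_r}\big(\max_{m\leq n}\|X_m-m\xi\|\geq a\big)\leq C\exp(-c\,\delta^{2b}a^2/n).
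\end{equation}
We also have $\log h_r(B)=\log r^B+O(\log(1/\delta))$ on the support.

Now choose $\Ch\ni w$ and put $w_i=\langle\alpha_i,w\rangle/n$. Define $\delta_0>\dots>\delta_{k+1}=n^{-1/4}$ by $\delta_{j+1}=\delta_j^{2b+4}$. One of the intervals $(\delta',\delta)=(\delta_{j+1},\delta_j)$ contains no $w_i$. Let $J=\{i:w_i\geq\delta\}$, and let $\xi=v(r)$ be the unit vector proportional to $\sum_{i\in J}w_i\Lambda_i$. Then $\xi_i\geq\delta/2$ on $J$, and $w=n\xi+O(\delta'n)$.

From a reduced word of $w$, delete the $O(\delta'n)$ letters that cross side walls. Each deletion reflects the rest of the gallery in a side wall. We get a directed path in the strip of $e$, within $O(\delta'n)$ of the original path. This map is at most $n^{O(\delta'n)}$-to-one. By \eqref{azuma}, the number of paths to $w$ that deviate by $2\delta n$ from $m\mapsto m\xi$ is at most
\[r^{-n\xi}\exp(C\delta'n\log n-c\,\delta^{2b+2}n).\]

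Next run $\PP_{h_r}$ for $n'=\lfloor n(1-C_1\delta'/\delta)\rfloor$ steps. By \eqref{azuma}, $\|X_{n'}-n'\xi\|\leq\delta'n$ with probability at least $1/2$. If the constant $C_1$ is large, this implies $X_{n'}\leq_\Ch w$. Hence
\[\dim w\geq r^{-n\xi}\exp(-C(\delta'/\delta)n\log n).\]
Since $\delta'/\delta=\delta^{2b+3}$ and $\delta\log n\to0$, the quotient of the two bounds is at most $\exp(-cn^{3/4})$. As $\delta\le\delta_0$ and $\delta_0$ is a negative power of $n$, the result follows.
\end{proof}

\section{The law of large numbers}

\subsection{Walls and parabolic subgroups}
Now $W$ is arbitrary. Write $\Pc(A)$ for the smallest parabolic subgroup containing $A$. For $T\subset S$, let $T^\perp$ be the set of generators outside $T$ that commute with $T$. We use the following facts, all found in \cite[Section 2]{CM}. The last one is the grid lemma of Caprace and Przytycki.

\begin{itemize}
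\item[(F1)] If $H\prec H''$, then $\Pc(H,H'')$ is infinite and irreducible. It contains every $H'$ with $H\prec H'\prec H''$.
\item[(F2)] If $W_T$ is infinite and irreducible, its centralizer is $W_{T^\perp}$ and its normalizer is $W_T\times W_{T^\perp}$.
\item[(F3)] There is $N_0$ with the following property. Let $A,B$ be chains of more than $2N_0+1$ walls, such that every wall of $A$ crosses every wall of $B$. Then either $\Pc(A\cup B)$ is irreducible affine, or $\Pc(A')$ commutes with $\Pc(B)$, where $A'$ is $A$ without its first and last $N_0$ walls.
\end{itemize}

The scalar products of unit roots of crossing walls take finitely many values, and the positive roots of a chain have scalar products at least $1$ \cite{BH}. Fix $N_1\geq2$ larger than the number of these values. Let $G=xW_Tx^{-1}$ be an infinite irreducible parabolic subgroup. A \emph{$G$-chain} is a chain of $N_1$ walls, any two of which have parabolic closure $G$. Put $\mathcal R_G=xW_{T\cup T^\perp}$. A step inside $\mathcal R_G$ crosses a wall of $G$ exactly when its letter is in $T$.

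\begin{lemma}\label{residue}
If a path $\gamma$ crosses a $G$-chain before time $m$ and another after time $m$, then $\gamma_m\in\mathcal R_G$.
\end{lemma}

\begin{proof}
Otherwise, some wall $M$ separates $\gamma_m$ from all of $\mathcal R_G$. By (F2), $M$ does not normalize $G$. The path crosses $M$ at most once, so it crosses one of the two chains while on the far side of $M$. The walls of this chain also cut $\mathcal R_G$, so they all cross $M$.

Let $\alpha$ be a root of $M$. Two positive roots $\beta,\beta'$ of the chain satisfy $\langle\alpha,\beta\rangle=\langle\alpha,\beta'\rangle=t$. If $t=0$, then $M$ commutes with both reflections and so normalizes $G$. We may therefore assume $t>0$. Move the base chamber to an element of $xW_T$ between the two walls. Then $G$ is standard, and $\beta,-\beta'$ have the same sign.

Apply the two reflections alternately to $\alpha$, and recall that $\langle\beta,\beta'\rangle\geq1$. If we start with $\beta$, induction shows that each step subtracts at least $2t$ times $\beta$ or $-\beta'$. If we start with $\beta'$, each step adds such a multiple. So $G\alpha$ contains roots of both signs. This is impossible, since $G$ is standard and $M\notin G$.
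\end{proof}

The \emph{heap} $P$ of a reduced word of $w$ is the order on $\Inv(w)$ generated by the relations $H<_PH'$, where $H$ is crossed first and the two letters are equal or do not commute. Its linear extensions are the words in the commutation class. In particular, $H\prec H'$ implies $H<_PH'$.

\begin{lemma}\label{grid}
There is $N_2$ with the following property. Let $A,B\subset\Inv(w)$ be chains of at least $N_2$ walls. Suppose that $H$ crosses $H'$ and $H<_PH'$ for all $H\in A$, $H'\in B$. Then $\Pc(A\cup B)$ is irreducible affine.
\end{lemma}

\begin{proof}
We exclude the second case of (F3). Color each pair of walls of a chain by the rank of its parabolic closure. Nested parabolic subgroups of equal rank coincide. So, by (F1), all pairs in a monochromatic subchain have the same closure. By Ramsey's theorem, we get subchains of $A$ and $B$, each of $2N_1+1$ walls, whose pairs have closures $G$ and $G'$ respectively, with $G$ and $G'$ commuting. By (F2), we can write $G=xW_Tx^{-1}$ and $G'=xW_{T'}x^{-1}$ with $T'\subset T^\perp$.

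Let $H,H'$ be the middle walls of these subchains. Let $p$ be the point of the path just before $H$, and $p'$ the point just after $H'$. By Lemma \ref{residue}, $p\in\mathcal R_G$ and $p'\in\mathcal R_{G'}$, and the letters of $H,H'$ lie in $T,T'$. Thus
\[p^{-1}p'\in W_{T^\perp}W_TW_{T'}W_{T'^\perp}=W_{T^\perp}W_{T'^\perp}.\]
So $p^{-1}p'$ has an expression in which no letter of $T$ precedes a letter of $T'$.

On the other hand, $H<_PH'$. Hence the reduced word from $p$ to $p'$ has a subword that starts in $T$, ends in $T'$, and has consecutive letters equal or noncommuting. A shortest such subword has distinct letters, so it is the unique reduced word of its product. This product is below $p^{-1}p'$ in the Bruhat order. The subword therefore occurs in every expression of $p^{-1}p'$, a contradiction.
\end{proof}

\subsection{Random reduced words are almost straight}

\begin{proposition}\label{straight}
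There is $\varepsilon>0$ such that $\E\,\eta_n(X^w)\leq Cn^{1-\varepsilon}$ for every $w$ of length $n\geq1$.
\end{proposition}

\begin{proof}
Split $\Inv(w)$ into chains $\Gamma_1,\dots,\Gamma_D$. Put $I_m=\Inv(X^w_m)$, and let $P$ be the heap of $X^w$. An \emph{affine subgroup} will mean an irreducible affine parabolic subgroup. It is the parabolic closure of any two of its parallel walls, because its proper parabolic subgroups are finite.

\emph{Step 1: two concentration estimates.} Given $P$, the path is a uniform linear extension. Let $Y_1$ be the largest deviation of $|I_m\cap J|$ from its conditional mean, over all $m$ and all ideals $J$ of $P$. We have
\[|I_m\cap J|=\sum_i\min(|I_m\cap\Gamma_i|,|J\cap\Gamma_i|).\]
Apply Lemma \ref{poset}(2) to each $\Gamma_i$, at times spaced about $n^{3/4}$ apart. This gives $\E Y_1\leq Cn^{3/4}$.

For an affine subgroup $G$, split $\Inv(w)\cap G$ into classes $Q$ of parallel walls. Let $\theta_Q$ be the proportion of these walls that lie in $Q$, and put
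\[Y_2=\max_{G,Q,m}\big||I_m\cap Q|-\theta_Q|I_m\cap G|\big|.\]
The groups with at most $\sqrt n$ walls in $\Inv(w)$ contribute at most $\sqrt n$. For large $n$ there are at most $n^2$ others. For such a group, consider the time interval during which at least $DN_1$ walls of $G$ have been crossed and at least $DN_1$ remain. By Lemma \ref{residue}, the path is then in $\mathcal R_G$. Given the path outside this interval, the part inside is a uniform reduced word of an element of $W_T\times W_{T^\perp}$. Its subword in $T$ is uniform too. Proposition \ref{line} and a union bound give $\E Y_2\leq Cn^{1-\varepsilon}$ for some $\varepsilon>0$.

Fix $z\in W$ and put $Z=\Inv(z)\cap\Inv(w)$. Then $d(z,X^w_m)=\ell(z)+m-2|I_m\cap Z|$. It suffices to show that $|I_m\cap Z|$ is within $C(1+Y_1+Y_2)$ of a concave function.

\emph{Step 2: comparison of $Z$ with ideals of $P$.} Let $\mathcal A_0$ be the set of affine subgroups containing the first two walls of some $\Gamma_i\setminus Z$. It has at most $D$ members. By (F1), each of them meets each $\Gamma_j$ in an interval. Cut the chains at the ends of these intervals and at the end of $Z$. Call a wall \emph{deep} if its segment has at least $\max(N_1,N_2)$ walls on each side of it. All but $O(1)$ walls are deep, and a deep wall lies in at most one member of $\mathcal A_0$.

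A \emph{bad pair} is a pair of deep walls $H<_PH'$ with $H\notin Z$ and $H'\in Z$. Say $H\in\Gamma_i$ and $H'\in\Gamma_j$. Let $A$ be the part of $\Gamma_i\setminus Z$ up to $H$, and $B$ the part of $\Gamma_j\cap Z$ from $H'$ on. All of $A$ is below all of $B$ in $P$. Since $Z$ is an ideal for $\prec$, no wall of $A$ is $\prec$-comparable with a wall of $B$. By Lemma \ref{grid}, the pair lies in one member of $\mathcal A_0$.

Let $\mathcal A$ be the set of members containing a bad pair. For $G\in\mathcal A$, let $G^\circ$ be its set of deep walls. Let $Z^\circ$ be the set of deep walls of $Z$ in no member of $\mathcal A$.

We claim that if $M\notin G$ and $M<_PH$ for one $H\in G^\circ$, then $M<_PH'$ for all $H'\in G^\circ$. Otherwise, some linear extension crosses $H',M,H$ in this order. By Lemma \ref{residue}, it stays in $\mathcal R_G$ from $H'$ to $H$. The letter of $M$ is then in $T^\perp$, that of $H$ is in $T$, and all letters between are in $T\cup T^\perp$. This contradicts $M<_PH$. The same claim holds for $>_P$.

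Now let $H<_PH'$ be deep, with $H'\in Z^\circ\cup\bigcup_{G\in\mathcal A}G^\circ$. Then either $H\in Z^\circ$, or both walls lie in the same $G^\circ$. Indeed, suppose not. If $H'\in G^\circ$, the claim lets us replace it by a wall of $G^\circ\cap Z$. If $H\in G'^\circ$, we likewise replace it by a wall of $G'^\circ\setminus Z$. We get a bad pair contained in no member of $\mathcal A$, which is impossible. Consequently, for each $\mathcal A'\subset\mathcal A$, the set $Z^\circ\cup\bigcup_{G\in\mathcal A'}G^\circ$ differs by $O(1)$ walls from the ideal $J_{\mathcal A'}$ that it generates.

\emph{Step 3: concavity.} Each class $Q$ is a chain. So, with an error $O(1+Y_2)$, the number $|I_m\cap Z|$ equals
\[|I_m\cap Z^\circ|+\sum_{G\in\mathcal A}\ \sum_{Q\subset G}\min\big(|Z\cap Q|,\ \theta_Q|I_m\cap G^\circ|\big),\]
where $Q$ runs over the classes of $G$. This is a minimum of functions of the form
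\[\text{constant}+|I_m\cap Z^\circ|+\sum_{G\in\mathcal A}t_G|I_m\cap G^\circ|,\qquad 0\le t_G\le1.\]
Up to $O(1)$, each of them is a constant plus a convex combination of the $|I_m\cap J_{\mathcal A'}|$. By Lemma \ref{poset}(1), it is within $O(1+Y_1)$ of a concave function. A minimum of concave functions is concave.
\end{proof}

\subsection{Proof of Assertions 1 and 2}\label{drift}
The first $n$ steps of a central walk are uniform given $X_n$, so Proposition \ref{straight} applies to them. Use Markov's inequality at $n=2^j$ and the monotonicity of $\eta_n$. This gives $\eta_n(X)=O(n^{1-\varepsilon/2})$ almost surely. It also gives a constant $A$ such that the compact set of rays
\[\mathcal S=\{\gamma:\eta_n(\gamma)\leq An^{1-\varepsilon/2}\text{ for all }n\geq1\}\]
has probability at least $1/2$ under every central measure. Put $\beta=\kappa\varepsilon/2$.

Let $h=\lim K(\cdot,w_j)$ and $h'=\lim K(\cdot,w'_j)$ be points of $\partial_MW$, with $d(w_j,w'_j)=o(\ell(w_j))$. Apply \eqref{iter} to independent paths $X^{w_j},X^{w'_j}$, with $n$ the smaller length. Take expectations, use Jensen's inequality and let $j\to\infty$. Independent walks with laws $\PP_h,\PP_{h'}$ then satisfy $\E\,d(X_m,X'_m)\leq Cm^{1-\beta}$. By Fatou's lemma and \eqref{iter},
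\[d(X_m,X'_m)=O(m^{1-\beta})\quad\text{almost surely.}\]
For $w'_j=w_j$, Fubini's theorem lets us replace $X'$ by a fixed ray of $\mathcal S$. This proves Assertion 1. In general, it shows that $h$ and $h'$ have the same drift.

Let $\gamma$ be almost straight, and let $h$ be a limit point of $K(\cdot,\gamma_n)$. The same argument, applied to $X^{\gamma_n}$ and $\gamma$, shows that $h$ has drift $[\gamma]$. So do almost all its extremal components. In particular, every class of $\mathcal D(W)$ meets $\mathcal S$.

By \eqref{iter}, two rays of $\mathcal S$ are equivalent if and only if $d(\gamma_m,\gamma'_m)\leq Cm^{1-\beta}$ for all $m$. This relation is closed, so the quotient $\mathcal D(W)$ of $\mathcal S$ is compact and metrizable. Similarly, for $\gamma\in\mathcal S$, a function $h$ has drift $[\gamma]$ if and only if $\E_h\,d(X_m,\gamma_m)\leq Cm^{1-\beta}$ for all $m$. The drift map thus has a closed graph, and is continuous. \qed

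\section{Graph products}

Call $W$ \emph{tame} if $K(\cdot,w_j)-K(\cdot,w'_j)\to0$ pointwise whenever $\ell(w_j)\to\infty$ and $d(w_j,w'_j)=o(\ell(w_j))$. Finite groups are trivially tame.

\begin{lemma}\label{tame}
An infinite group $W$ is tame if and only if the drift map is injective on $\dmin W$. In that case $\partial_MW=\dmin W$, and the drift map is a homeomorphism.
\end{lemma}

\begin{proof}
Suppose that $W$ is tame. If two extremal functions have the same drift, apply the definition to typical paths of their walks. As $K(\cdot,X_n)$ converges to the function in each case, the two are equal.

Conversely, assume injectivity. A point of $\partial_MW$ has a drift, shared by almost all its extremal components, so it is extremal. The drift map is then a continuous bijection between compact metrizable spaces. By \S\ref{drift}, limits of $K(\cdot,w_j)$ and $K(\cdot,w'_j)$ along a common subsequence have the same drift, so they coincide.
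\end{proof}

By Proposition \ref{affine}, irreducible affine groups are tame.

Attach a Coxeter system $(W_v,S_v)$ to each vertex of a finite graph. Their \emph{graph product} is generated by $\bigsqcup S_v$. Two generators at distinct vertices have label $2$ if the vertices are adjacent, and $\infty$ otherwise. Assertion 3 follows from the next result.

\begin{proposition}
A graph product of tame Coxeter groups is tame.
\end{proposition}

\begin{proof}
We use Green's normal form \cite{Gr}. Each $w$ is a product of \emph{syllables}, that is, nontrivial elements of vertex groups. We require that no two syllables at the same vertex can be brought together by exchanging consecutive syllables at adjacent vertices. The product is then unique up to such exchanges, and so defines a partial order on the syllables. Replace each syllable $a$ by a chain of $\ell(a)$ elements to get a poset $P(w)$. By Tits' word theorem, a reduced word of $w$ amounts to a linear extension of $P(w)$ and a reduced word for each syllable. For $X^w$, these data are uniform and independent.

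Let $n=\ell(w)\to\infty$ and $d(w,w')=o(n)$. Cancel identical initial syllables of $w$ and $w'$ for as long as possible. This gives normal forms
\[w=p\Big(\prod_{v\in F}a_v\Big)b,\qquad w'=p\Big(\prod_{v\in F}a'_v\Big)b',\]
where $F$ is the set of vertices at which both $p^{-1}w$ and $p^{-1}w'$ have an initial syllable, and $a_v\neq a'_v$. Then $b^{-1}\prod_F(a_v^{-1}a'_v)\,b'$ is in normal form, so
\[d(w,w')=\ell(b)+\ell(b')+\sum_{v\in F}d(a_v,a'_v).\]

Choose $\tau\to\infty$ with $d(w,w')=o(\tau)$ and $\tau=o(n)$. Let $J$ consist of $P(p)$ and, for each $v$ with $\ell(a_v)\geq\tau$, the first $\min(\ell(a_v),\ell(a'_v))$ elements of that syllable. It is an ideal of both $P(w)$ and $P(w')$, with complements of size $o(n)$. Fix $m$. By Lemma \ref{poset}(3), we can couple the linear extensions so that their first $m$ terms agree and lie in $J$, with probability tending to $1$. Use the same words for the syllables of $p$. By tameness of $W_v$, the words for $a_v,a'_v$ with $\ell(a_v)\geq\tau$ can also be coupled to share their first $m$ letters, with probability tending to $1$. The first $m$ steps of $X^w$ and $X^{w'}$ then agree.
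\end{proof}

\section{A Coxeter group with a universal boundary}

We construct a lower set whose paths are lattice paths in $\mathbb N^3$ with a few extra letters inserted. The number of ways to insert them acts as a potential on the lattice path. A computation in type $D_4$ allows this potential to have several maxima, and we use them as the states of a prescribed Markov chain.

\subsection{A computation in type $D_4$}
Let $s_0,\dots,s_3$ generate the group of type $D_4$, with central node $s_0$. We write words by their indices. Put
\[v=0120,\qquad\nu=301203,\qquad g=v\nu.\]
Both $v$ and $\nu$ have two reduced words. In the following lists, braces denote an arbitrary ordering:
\begin{align*}
s_0\nu&:\quad030\{1,2\}03,\quad30\{1,2,3\}03,\quad30\{1,2\}030;\\
s_1\nu&:\quad\{1,3\}0\{1,2\}03,\quad3010203,\quad30\{1,2\}0\{2,3\}.
\end{align*}
Each list is a full class under braid moves. So $\dim(s_0\nu)=10$ and $\dim(s_1\nu)=\dim(s_2\nu)=9$. The lists also show that conjugation by $\nu$ fixes $s_0$ and exchanges $s_1,s_2$. The only descent of $\nu$ on either side is $s_3$, so $\ell(u\nu)=\ell(u)+6$ for $u\in\langle s_0,s_1,s_2\rangle$.

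Let $n_{p,q}$ count the reduced words of $g$ with no $s_3$ among the first $p$ or last $q$ letters. It is the sum of $\dim(v_1)\dim(v_2\nu)\dim(v_3)$ over the reduced factorizations $v=v_1v_2v_3$ with $\ell(v_1)=p$ and $\ell(v_3)=q$. Hence $n_{p,q}=0$ for $p+q>4$, $n_{p,4-p}=4$, and
\[(n_{0,3},n_{1,2},n_{2,1},n_{3,0})=(20,18,18,20).\]
Define
\[V(A,M,B)=\sum_{p,q}n_{p,q}\frac{A^pM^{10-p-q}B^q}{p!\,(10-p-q)!\,q!}.\]
Then
\[V=\frac{4M^6(A+B)^4}{6!\,4!}+\frac{M^7\big(18(A+B)^3+2A^3+2B^3\big)}{7!\,3!}+O(M^8).\]
As $M\to0$, we get in $C^1([-1,1])$
\begin{equation}\label{D4}
\log V(2+z,M,2-z)=\mathrm{const}(M)+\tfrac3{224}Mz^2+O(M^2).
\end{equation}
The construction rests on the positive sign of the quadratic term.

\subsection{The group and its paths}
The group $W_*$ has generators $s_0,\dots,s_3$ as above, and $f_i,f'_i,a_i,b_i$ for $i\in\mathbb Z/3$. The four generators $f_i,f'_i,a_i,b_i$ have pairwise label $\infty$. The label is also $\infty$ for the pairs $(a_i,s_j)$ and $(b_i,s_3)$. All remaining pairs commute.

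\emph{Clock $i$} is the infinite word $f_if'_if_if'_i\cdots$, with some nonadjacent positions overwritten by \emph{marks} $a_i$ or $b_i$. We also choose a sequence of \emph{blocks}, each equal to $s_3$ or $g$. Successive blocks have successive disjoint \emph{ranges} of positions, common to the three clocks, and all marks lie in these ranges. In a range, each clock has either no mark, or an opening mark followed by an equal closing mark. At least one clock has marks $a_i$.

Form an infinite word $\omega$ by treating the blocks in turn. Write each clock up to its opening mark, or up to the start of the range if it has none. Then write a reduced word of the block, and then each clock up to the end of the range.

Consider a prefix of $\omega$ ending with a range. Call a word \emph{admissible} if it is a shuffle of its three clock words with a concatenation of reduced words of its blocks, subject to one condition. Each letter of a block must lie on the same side as that block does in $\omega$ of every mark with which the letter does not commute.

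\begin{lemma}
The word $\omega$ is reduced. The reduced words of such a prefix are exactly the admissible words.
\end{lemma}

\begin{proof}
In an admissible word, distinct blocks are separated by a mark $a_i$. So no two equal letters are adjacent. Commutations preserve admissibility. Any other braid move involves three consecutive letters of one block, with no mark between them, and also preserves it. By Tits' theorem, admissible words are reduced and include all reduced words of the prefix. Conversely, commutations turn an admissible word into the prefix, with possibly different reduced words for the blocks.
\end{proof}

Let $\Omega$ be the lower set generated by the prefixes of $\omega$. For $k\geq k_0$, put
\[L_k=k^{10},\qquad T_{k_0}=1,\qquad T_{k+1}=T_k+k^{19},\qquad\theta_k=L_{k+1}/L_k.\]
\emph{Gate $k$} is a block $s_3$ with marks $a_i$ at positions $T_k$ and $T_k+L_k$ on all three clocks. Every ray in $\Omega$ reads this letter within a bounded time. At that moment, the numbers of letters read on the clocks form a point
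\[x\in\mathsf B_k=\{T_k,\dots,T_k+L_k-1\}^3.\]
Its \emph{offset} $y$ is the orthogonal projection of $x/L_k$ on the plane $y_0+y_1+y_2=0$. Put $\pi_i(y)=y_i-y_{i+1}$. The offsets form an $O(1/L_k)$-dense subset of the hexagon $\mathsf H=\{|\pi_i|\leq1\text{ for all }i\}$.

The blocks between gates $k$ and $k+1$ are the \emph{gadgets} of round $k$. A gadget of index $i$ has marks $a_i$ and $b_{i+1}$. Their positions are given below relative to a base position, in units of $L_k$, and are rounded to integers.
\[
\begin{array}{c|c|c|c|c}
\text{block}&a_i&b_{i+1}&\text{parameters}&\text{potential }u(z)\\\hline
s_3&0,\ M&-\zeta,\ M+2&M\geq4,\ |\zeta|\leq1&\log(M-(z-\zeta)_+)\\
s_3&0,\ M&-2,\ M-2&M\geq4&\log(M-2+z)\\
g&-2,\ M+2&0,\ M&M>0&\log V(2+z,M,2-z)
\end{array}
\]
We place the gadgets directly after gate $k$, with gaps $2L_k$ between consecutive ranges. Let $\Psi_k(y)$ be the sum of $u(\pi_i(y))$ over the gadgets of the round.

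Let $Q_k(x,x')$ be the number of path segments leading from gate $k$ at $x$ to gate $k+1$ at $x'$, divided by $3^{\sum_i(x'_i-x_i)}$. Write $y,y'$ for the two offsets.

\begin{lemma}\label{kernel}
Suppose that round $k$ has at most $Ck^2$ gadgets, taken from a fixed finite list. Then there is $Z_k>0$, independent of $x$ and $x'$, such that
\[Q_k(x,x')=Z_k\exp\big(\Psi_k(y)-\tfrac k2|y-\theta_ky'|^2+o(1)\big).\]
The bound on the error depends only on $k$, $C$ and the list.
\end{lemma}

\begin{proof}
The clock letters form a lattice path from $x$ to $x'$ with $n=3k^{19}+O(k^{10})$ steps. The projection of $x'-x$ on the plane is $L_k(\theta_ky'-y)$. By Stirling's formula, the number of these paths is $3^n\exp(-\frac k2|y-\theta_ky'|^2+o(1))$, times a factor depending only on $k$. It remains to find the mean number of admissible insertions of the gadgets in a uniform such path.

The gadgets occupy $O(k^{12})$ positions. Call the path good if clock $i$ is within $k^{15/2}$ of $x_i+t/3$ at step $t$, for all $i$ and all $t\leq C'k^{12}$, with $C'$ a large constant. Its mean position differs from $x_i+t/3$ by $O(k^3)$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, the path is bad with probability at most $e^{-\sigma k^3}$, for some $\sigma>0$. Any path has at most $\exp(O(k^2\log k))$ insertions. So bad paths contribute $o(1)$.

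On a good path, the marks of different blocks appear in their natural order. Each gadget is then constrained only by its own marks. Measure time in units of $3L_k$. Up to a common shift and errors $O(k^{-5/2})$, its marks $a_i$ occur at the values in the table, and its marks $b_{i+1}$ at those values plus $z=\pi_i(y)$. All letters of the block must lie between the marks $a_i$, and the letters $s_3$ must also lie between the marks $b_{i+1}$. A block of length $l$ thus has
\[(3L_k)^l\,e^{u(z)}\big(1+O(k^{-5/2})\big)\]
insertions. The product of $O(k^2)$ error factors is $1+O(k^{-1/2})$.
\end{proof}

\subsection{Potentials with prescribed maxima}

\begin{lemma}\label{potential}
Let $Z\subset(-1,1)$ be finite and nonempty, and let $\varepsilon>0$. There are a finite list of potentials and constants $\sigma,C>0$ such that:
\begin{enumerate}
\item some nonnegative combination of the list, plus a constant, vanishes on $Z$ and is at most $-\sigma\dist(\cdot,Z)$ on $[-1,1]$;
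\item each $f\in\mathbb R^Z$ is within $\varepsilon$ of a constant plus a sum of at most $C(1+\|f\|_\infty)$ members of the list, with repetitions allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of finite sums of potentials, plus constants. Take suitable integer multiples, with $M\to\infty$ in the first two rows of the table and $M\to0$ in \eqref{D4}. This shows that the closure of $\mathcal U$ in the Lipschitz norm contains all positive multiples of $-(z-\zeta)_+$, $z$ and $z^2$. Hence it contains $z^2$ plus any concave piecewise affine function.

Let $\phi_0(z)=(z-\zeta)(z-\zeta')$ between consecutive points $\zeta<\zeta'$ of $Z\cup\{\pm2\}$. It has the vanishing and the bound required in 1. The function $\phi_0-z^2$ is piecewise affine, and its slope strictly decreases at each point of $Z$. For $\zeta\in Z$, let $\psi_\zeta$ be the piecewise affine interpolation of the indicator of $\zeta$ on $Z\cup\{\pm2\}$. For small $\delta$, the functions $\phi_0\pm\delta\psi_\zeta$ lie in the closure of $\mathcal U$. Choose $\phi^\pm_\zeta\in\mathcal U$ within $\delta^2$ of them, and list the potentials used.

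For small $\delta$, the convex hull of the vectors $\phi^\pm_\zeta|_Z$ contains $0$ in its interior. So some convex combination $\phi$ vanishes on $Z$. Then $\phi-\phi_0$ vanishes on $Z$ and has Lipschitz constant $O(\delta)$, which proves 1. For 2, write $f$ as a nonnegative combination of these vectors, with coefficients at most $C\|f\|_\infty$, and round the coefficients down. The error is $O(\delta)$.
\end{proof}

A finite set $\mathcal C$ in the interior of $\mathsf H$ is \emph{generic} if, for points of $\mathcal C$, the relation $\pi_0(c)+\pi_1(c')+\pi_2(c'')=0$ forces $c=c'=c''$. Then each $\pi_i$ is injective on $\mathcal C$. Moreover, a point $y$ with $\pi_i(y)\in\pi_i(\mathcal C)$ for all $i$ belongs to $\mathcal C$. The points that cannot be added to a generic set form a finite union of lines.

The \emph{well} of $c$ in round $k$ is $\{x\in\mathsf B_k:|y-c|\leq k^{-3/2}\}$. Let $F_k(x)$ be the number of paths from $e$ that end by reading gate $k$ at $x$, divided by $3^{\sum_ix_i}$. Under every central measure on $\Omega$, the positions at the gates form a Markov chain with backward transitions
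\[\Pi_k(x',x)=F_k(x)Q_k(x,x')/F_{k+1}(x').\]
If the error in Lemma \ref{kernel} is at most $1$ in round $k-1$, then
\begin{equation}\label{lip}
|\log F_k(x)-\log F_k(\tilde x)|\leq2+C_0k|y-\tilde y|,
\end{equation}
with an absolute constant $C_0$.

\begin{lemma}\label{wells}
Let $\mathcal C$ be generic, $(p_c)$ a positive probability vector on it, and $\varepsilon>0$. For all large $k$, and any earlier rounds satisfying \eqref{lip}, we can choose the gadgets of round $k$ and probability measures $\mu_{k,c}$ on the wells so that \eqref{lip} holds at $k+1$ and, for every $x'\in\mathsf B_{k+1}$:
\begin{enumerate}
\item $\Pi_k(x',\cdot)$ gives mass at most $k^{-2}$ to the complement of the wells;
\item the masses of the wells are proportional to $p_c\exp(-\frac k2|c-\theta_ky'|^2)$, up to factors between $e^{-\varepsilon}$ and $e^{\varepsilon}$;
\item conditioned on the well of $c$, it is within $\varepsilon$ of $\mu_{k,c}$ in total variation.
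\end{enumerate}
\end{lemma}

\begin{proof}
Take $\phi_i$ from Lemma \ref{potential}(1) for $Z=\pi_i(\mathcal C)$, and put $\Theta=\sum_i\phi_i\circ\pi_i$. It vanishes on $\mathcal C$. By genericity, $\Theta\leq-\sigma\dist(\cdot,\mathcal C)$ on $\mathsf H$ for some $\sigma>0$. Rounding the coefficients of $k^2\Theta$ gives $O(k^2)$ gadgets whose total potential is $\Psi^0=k^2\Theta+O(1)$, up to an additive constant.

Let $m_c$ be the mass of the well of $c$ for $F_ke^{\Psi^0}$. The well has at most $k^{30}$ points. One of them, $x_c$, has offset within $O(k^{-10})$ of $c$. By \eqref{lip}, $\log(m_c/m_{c'})=O(k)$. Using Lemma \ref{potential}(2), add $O(k)$ gadgets of index $0$ whose total potential at each $c$ is $\log(p_c/m_c)$, up to a common constant and an error $\varepsilon/2$.

Now apply Lemma \ref{kernel}. The added potential and the term $\frac k2|y-\theta_ky'|^2$ are $O(k)$-Lipschitz in $y$, so they vary by $o(1)$ on each well. This proves 2 and 3, with $\mu_{k,c}$ proportional to $F_ke^{\Psi^0}$. Finally, if $c$ is a point of $\mathcal C$ nearest to $y$, then
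\[\Pi_k(x',x)\leq C\exp\big(-(\sigma k^2-Ck)|y-c|\big)\,\Pi_k(x',x_c).\]
The mass outside the wells is therefore at most $Ck^{30}e^{-\sigma\sqrt k/2}$, which proves 1.
\end{proof}

\subsection{Proof of Assertion 4}
Let $\Delta_n$ be the simplex of probability vectors on $\{1,\dots,n\}$. By Lazar and Lindenstrauss \cite{LL}, an infinite dimensional metrizable Choquet simplex $\mathcal K$ is an inverse limit of surjective affine maps $q_n:\Delta_{n+1}\to\Delta_n$. After relabeling, $q_n$ fixes the first $n$ vertices and sends the last to some $p^{(n)}\in\Delta_n$.

\emph{Choice of the gadgets.} Choose successively distinct points $c_1,c_2,\dots$ on the circle $|y|=1/2$, so that every set $\{0,c_1,\dots,c_n\}$ is generic. Put $\mathcal C_n=\{c_1,\dots,c_n\}$. We pass from $\mathcal C_n$ to $\mathcal C_{n+1}$ through finitely many generic configurations. First add the point $0$, with label $n+1$. Then move it along the radius to $c_{n+1}$, in steps smaller than the distance from this radius to $\mathcal C_n$. This is possible because only finitely many points of the radius are forbidden.

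Take $k_0$ large and leave round $k_0$ empty, so that \eqref{lip} holds at $k_0+1$. Then use the configurations in order, each for a run of consecutive rounds, choosing the gadgets by Lemma \ref{wells}. For $\mathcal C_n$, take $\varepsilon=2^{-n}$ and a positive vector within $2^{-n}$ of $p^{(n)}$. For the intermediate configurations, take $\varepsilon=1$ and the uniform vector. By prolonging each run, we can start the next one at as large a value of $k$ as we wish. Let $k_n$ be the last round using $\mathcal C_n$.

Run the chain backward from a well in round $k_{n+1}$. At each step, the center of the current well has a unique nearest point in the configuration of the previous round, and this point has the same label. The only exception is the point $0$ in the last step. By Lemma \ref{wells}, if the runs start late enough, the chain moves to the well with the same label with probability at least $1-2k^{-2}$. In the exceptional step, all points of $\mathcal C_n$ are equidistant from $0$. So the new label has law $p^{(n)}$, up to an error $O(2^{-n})$.

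\emph{Comparison of the inverse limits.} Let $\Pi^{(n)}$ be the backward transition from round $k_{n+1}$ to round $k_n$, acting on probability measures. A central measure on $\Omega$ gives laws $M_n$ on $\mathsf B_{k_n}$ with $M_n=\Pi^{(n)}M_{n+1}$. Conversely, such a family defines a central measure, by choosing the path to each gate uniformly given its position. Thus $\mathcal H(\Omega)$ is affinely homeomorphic to the set of these families.

Let $\mathsf a_n$ send a measure on $\mathsf B_{k_n}$ to the law of the label of its well, with label $1$ outside the wells. Let $\mathsf b_n$ be the affine map sending the $j$-th vertex of $\Delta_n$ to $\mu_{k_n,c_j}$. Then $\mathsf a_n\mathsf b_n$ is the identity. By the above and Lemma \ref{wells}(3), there is a summable sequence $\varepsilon_n$ such that, in total variation,
\[\|\Pi^{(n)}M-\mathsf b_nq_n\mathsf a_{n+1}M\|\leq\varepsilon_n\]
whenever $M$ has mass at most $k_{n+1}^{-2}$ outside the wells. This applies to the image of $\mathsf b_{n+1}$ and, by Lemma \ref{wells}(1), to $M_{n+1}$. Hence, for $(M_n)\in\mathcal H(\Omega)$ and $(p_n)\in\mathcal K$,
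\begin{gather*}
\|\mathsf a_nM_n-q_n\mathsf a_{n+1}M_{n+1}\|\leq\varepsilon_n,\qquad
\|\Pi^{(n)}\mathsf b_{n+1}p_{n+1}-\mathsf b_np_n\|\leq\varepsilon_n,\\
\|M_n-\mathsf b_n\mathsf a_nM_n\|\leq2\varepsilon_n.
\end{gather*}
All these maps are contractions. So the limits
\[\lim_{N\to\infty}q_n\cdots q_{N-1}\mathsf a_NM_N,\qquad\lim_{N\to\infty}\Pi^{(n)}\cdots\Pi^{(N-1)}\mathsf b_Np_N\]
exist uniformly, and define continuous affine maps $\mathcal H(\Omega)\to\mathcal K$ and $\mathcal K\to\mathcal H(\Omega)$. Either composite changes the $n$-th component of a family by $O(\sum_{j\geq n}\varepsilon_j)$. The distance between the $n$-th components of two coherent families is nondecreasing in $n$. Both composites are therefore the identity.

If $\mathcal K=\Delta_n$ is finite dimensional, we use $\mathcal C_n$ in all runs, with summable values of $\varepsilon$. The same proof applies, with identity maps in place of the $q_j$.

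\emph{The drift.} Let $u_k$ be the element reached by reading gate $k$ at $(T_k,T_k,T_k)$. Clock letters strictly between the marks of this gate can be postponed until after it. So every element of $\Omega$ of length at least $\ell(u_k)+3L_k$ lies above $u_k$. Since $\ell(u_{k+1})-\ell(u_k)\asymp k^{19}$, any two elements of $\Omega$ of length $m$ are at distance $O(m^{19/20})$. All rays of $\Omega$ are thus equivalent, and all elements of $\mathcal H(\Omega)$ have the same drift. \qed

\section{Some consequences}

\subsection{Proof of Corollary \ref{cor}}
Every Polish space is homeomorphic to the set of extreme points of a metrizable Choquet simplex \cite{Ha}. The extreme points of a closed face of $\mathcal H(W_*)$ form a closed subset of $\dmin W_*$. This proves the first statement. The Poulsen simplex has dense extreme points \cite{LOS}. Since $\partial_MW_*$ is closed and contains $\dmin W_*$, it contains the whole corresponding face. \qed

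\subsection{The boundary of $\mathcal B_k$}
Let $W$ be irreducible affine. Proposition \ref{line}, applied at dyadic lengths, shows that $\E_hX_n/n$ converges to the velocity uniformly in $h\in\dmin W$. By Proposition \ref{affine} and Lemma \ref{tame}, the velocity is then a homeomorphism from $\dmin W=\partial_MW$ onto the unit sphere. The function $h_r$ is supported on the Grassmannian elements exactly when $v(r)$ is dominant. The minimal boundary of this lower set is therefore the simplex of dominant unit vectors. In type $A_k^{(1)}$, we recover the simplex and the law of large numbers of \cite{LT}.

\section{Perspectives}

We have not determined exactly which Coxeter groups are tame, nor the least rank in which Assertion 4 can hold. The exponent $\beta$ given by our proof is small, and we do not know its best value. Finally, our methods do not address the algebraic assertions of \cite{LT}, which concern morphisms on $k$-Schur functions and the rationality of the drift.

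\begin{thebibliography}{99}
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer (2005).
\bibitem{BL} G. Brightwell and M. Luczak, Order-invariant measures on fixed causal sets, Combin. Probab. Comput. 21, 330--357 (2012).
\bibitem{BH} B. Brink and R. Howlett, A finiteness property and an automatic structure for Coxeter groups, Math. Ann. 296, 179--190 (1993).
\bibitem{CM} P.-E. Caprace and T. Marquis, Open subgroups of locally compact Kac--Moody groups, Math. Z. 274, 291--313 (2013).
\bibitem{DL} D. Descombes and U. Lang, Convex geodesic bicombings and hyperbolicity, Geom. Dedicata 177, 367--384 (2015).
\bibitem{Gr} E. R. Green, \emph{Graph products of groups}, PhD thesis, University of Leeds (1990).
\bibitem{GLT} J. Guilhot, C. Lecouvey and P. Tarrago, Positively multiplicative graphs and homology rings of affine Grassmannians, Combinatorial Theory 6(2), \#10 (2026).
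\bibitem{Ha} R. Haydon, A new proof that every Polish space is the extreme boundary of a simplex, Bull. London Math. Soc. 7, 97--100 (1975).
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58, 13--30 (1963).
\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I, J. Multivariate Anal. 10, 467--498 (1980).
\bibitem{Ke} S. V. Kerov, \emph{Asymptotic representation theory of the symmetric group and its applications in analysis}, Transl. Math. Monographs 219, AMS (2003).
\bibitem{LR} T. Lam and K. Rietsch, Total positivity, Schubert positivity, and geometric Satake, J. Algebra 460, 284--319 (2016).
\bibitem{LTh} T. Lam and A. Thomas, Infinite reduced words and the Tits boundary of a Coxeter group, Int. Math. Res. Not. (2015), arXiv:1301.0873.
\bibitem{LL} A. J. Lazar and J. Lindenstrauss, Banach spaces whose duals are $L_1$ spaces and their representing matrices, Acta Math. 126, 165--193 (1971).
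\bibitem{LT} C. Lecouvey and P. Tarrago, Alcove random walks, $k$-Schur functions and the minimal boundary of the $k$-bounded partition poset, Algebraic Combinatorics 4(2), 241--272 (2021).
\bibitem{LOS} J. Lindenstrauss, G. Olsen and Y. Sternfeld, The Poulsen simplex, Ann. Inst. Fourier 28(1), 91--114 (1978).
\bibitem{NS} P. Ney and F. Spitzer, The Martin boundary for random walk, Trans. Amer. Math. Soc. 121, 116--132 (1966).
\bibitem{NR} G. Niblo and L. Reeves, Coxeter groups act on CAT(0) cube complexes, J. Group Theory 6, 399--413 (2003).
\bibitem{Sh} L. A. Shepp, The FKG inequality and some monotonicity properties of partial orders, SIAM J. Algebraic Discrete Methods 1, 295--299 (1980).
\end{thebibliography}
\end{document}
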